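\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hei}{\mathbb{H}^{1}}
\newcommand{\Om}{\Omega}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of the Koebe theorem in the Heisenberg group]{A short proof of the quasiconformal Koebe theorem\\ in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

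\begin{abstract}
We give a short proof of the Koebe distortion theorem of Adamowicz, F\"assler and Warhurst for quasiconformal mappings between domains in the Heisenberg group $\Hei$, for both the sub-Riemannian and the Kor\'anyi distance. The logarithm of the Jacobian is estimated on any ball in the domain, even one that touches the boundary, by the intermediate value theorem and one application of the $5r$-covering lemma. Higher integrability, Muckenhoupt weights and the theory of BMO spaces are not used. The BMO bound for the logarithm of the Jacobian is a by-product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Koebe's theorem, a conformal map $f:\Om\to\Om'$ between proper subdomains of the plane has $|f'(z)|$ comparable to $d(f(z),\partial\Om')/d(z,\partial\Om)$. K.\ Astala and F.\ Gehring \cite[Theorem 1.8]{AG} showed that the same is true for quasiconformal maps in $\R^n$, $n\geq2$, once $|f'|$ is replaced by a geometric mean of $J_f^{1/n}$. T.\ Adamowicz, K.\ F\"assler and B.\ Warhurst \cite{AFW} carried this over to the Heisenberg group. The aim of this note is to simplify the proof of their theorem.

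Let $d$ be either the sub-Riemannian distance $d_s$ or the Kor\'anyi distance $d_{\Hei}$. Balls $B=B(x,r)$ are open and taken with respect to $d$, and $cB$ stands for $B(x,cr)$. We write $u_B$ for the mean value of $u$ on $B$ with respect to the Haar measure $m$.

\begin{definition}
Let $f$ be quasiconformal on a domain $\Om\subsetneq\Hei$. Its \emph{average derivative} at $x\in\Om$ is
\[
a_f(x):=\exp\left(\tfrac14(\log J_f)_{B(x)}\right),\qquad\text{where } B(x):=B(x,d(x,\partial\Om)).
\]
\end{definition}

\begin{thm}[Adamowicz, F\"assler, Warhurst]\label{t:Koebe}
Let $d\in\{d_s,d_{\Hei}\}$, and let $f$ be a $K$-quasiconformal map of a domain $\Om\subsetneq\Hei$ onto a domain $\Om'\subseteq\Hei$. Then $\Om'\neq\Hei$, and
\[
\frac1{c_K}\,\frac{d(f(x),\partial\Om')}{d(x,\partial\Om)}\leq a_f(x)\leq c_K\,\frac{d(f(x),\partial\Om')}{d(x,\partial\Om)}
\]
at every $x\in\Om$, where $1\leq c_K<\infty$ depends on $K$ alone.
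\end{thm}

\noindent\textbf{The earlier proof and the present one.}
There are two difficulties. The Jacobian might be so small on part of $B(x)$ that its geometric mean is much smaller than its arithmetic mean. Moreover, $B(x)$ reaches $\partial\Om$, where local estimates for $f$ degenerate.

In \cite{AFW} they are treated in turn. Following H.\ M.\ Reimann \cite{Re}, the authors apply the higher integrability theorem \cite[Theorem G]{KR} to $f^{-1}$. This gives a local Muckenhoupt condition for $J_f$, and hence a local BMO bound for $\log J_f$. They pass to all balls in $\Om$ through the theorems of S.\ Buckley and O.\ Maasalo \cite{Bu,Ma} and, for $d_{\Hei}$, through Boman chains and the averaging domains of S.\ Staples \cite{Sta}. A further distance estimate then yields the lower bound for $a_f$. We know of no other proof in $\Hei$. The Euclidean proof in \cite{AG} also rests on the BMO bound; see \cite[Section 3.1]{AC} for a recent discussion.

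We remove both difficulties at once, by proving the following estimate directly.

\begin{thm}\label{t:log}
There are constants $\kappa\geq2$ and $M<\infty$, depending only on $K$, with the following property. If $f$ is $K$-quasiconformal on a domain $\Om\subseteq\Hei$, if $D\subseteq\Om$ is any ball, and if $B_*:=\frac1{2\kappa}D$, then
\[
\int_D\left|\log\frac{J_f}{(J_f)_{B_*}}\right|\dd m\leq M\,m(D).
\]
\end{thm}

The idea is to slide $B_*$ towards a point $y\in D$ while shrinking it. The mean of $J_f$ on the moving ball takes every value $\lambda$ between $(J_f)_{B_*}$ and $J_f(y)$. On a ball where the mean equals $\lambda$, the Jacobian itself is comparable to $\lambda$ on a fixed portion. So, by the covering lemma, the set of points $y$ for which the level $\lambda$ is crossed has measure at most a constant times that of $\{J_f\approx\lambda\}\cap D$. Integration against $\mathrm{d}\lambda/\lambda$ finishes the proof, with no iteration and no chain of balls.

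Beyond the definition, we quote only two facts about quasiconformal maps: they are locally quasisymmetric, and their inverses are quasiconformal. Both belong to the foundations of the theory and are taken as known in \cite{AFW} too.

Several ingredients are classical. Lemma \ref{l:mean} is the elementary inequality from which the higher integrability proofs of Gehring \cite{Ge} and Kor\'anyi--Reimann \cite{KR} start. That a reverse H\"older inequality controls the logarithm of a weight is known from the theory of $A_\infty$ weights \cite{CF}, and deriving mean oscillation bounds from information on a fixed portion of each ball goes back to F.\ John and J.-O.\ Str\"omberg, see \cite{Str}. Stopping at a prescribed mean value is the device of Riesz and Calder\'on--Zygmund, and our integration over levels resembles the one in Stein's $L\log L$ theorem \cite{Ste}. Lemma \ref{l:curve} is a form of the John property of balls, which for Kor\'anyi balls is known, for example from \cite{MM}, and is also used in \cite{AFW}. Lemma \ref{l:dist} is a standard consequence of local quasisymmetry, and corresponds to the first step in the proof of the Koebe theorem in \cite{AFW}. We prove all three lemmas. Our contribution is the one-step argument in Section \ref{ss:levels}, which we have not seen elsewhere.

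\smallskip
\noindent\textbf{Structure of the paper.}
Section \ref{s:prelim} fixes the notation and states the quoted results. Theorem \ref{t:log} is proved in Section \ref{s:Jac}, and Theorem \ref{t:Koebe} is deduced from it in Section \ref{s:Koebe}. Section \ref{s:appl} records the BMO bound.

\section{Definitions and preliminaries}\label{s:prelim}

Everything in this section is standard.

\subsection{The Heisenberg group}

We refer to \cite{CDPT} for background. We identify $\Hei$ with $\C\times\R$, with product and dilations
\[
(z,t)\cdot(\zeta,t')=\bigl(z+\zeta,\,t+t'+2\operatorname{Im}(z\bar\zeta)\bigr),\qquad \delta_\sigma(z,t)=(\sigma z,\sigma^2t),\quad\sigma\geq0.
\]
The function $\alpha(z,t):=|z|^2+it$ satisfies
\begin{equation}\label{e:alpha}
\alpha(p\cdot q)=\alpha(p)+\alpha(q)+2z\bar\zeta\qquad\text{for }p=(z,t),\ q=(\zeta,t').
\end{equation}
The \emph{Kor\'anyi distance} is $d_{\Hei}(p,q):=\|p^{-1}\cdot q\|$, where $\|p\|:=|\alpha(p)|^{1/2}$. An absolutely continuous curve $(z,t)$ is \emph{horizontal} if $\dot t=2\operatorname{Im}(z\dot{\bar z})$ almost everywhere, and its speed is then $|\dot z|$. The \emph{sub-Riemannian distance} $d_s(p,q)$ is the least length of a horizontal curve from $p$ to $q$. It is geodesic, and $d_{\Hei}\leq d_s$.

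Both distances are left-invariant, are multiplied by $\sigma$ under $\delta_\sigma$, and satisfy $d(p,p\cdot(v,0))=|v|$ for $v\in\C$. In both cases balls are connected and have compact closure, and $\partial B(x,r)=\{y:d(x,y)=r\}$. In particular $B(x)\subseteq\Om$. We set $d(x,\emptyset):=\infty$.

The measure $m$ is Lebesgue measure on $\C\times\R$, and we abbreviate $|E|:=m(E)$. It is invariant under left and right translations, and $|B(x,r)|=r^4|B(0,1)|$. Hence spheres are null sets, and the Lebesgue differentiation theorem holds for functions and for Radon measures. We shall also use the \emph{$5r$-covering lemma}: a family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the whole family. See \cite[Chapter 3]{HKST15} for these results.

\begin{quote}
\textbf{Convention.} One distance $d\in\{d_s,d_{\Hei}\}$ is fixed from now on. The two cases are treated separately only in the proof of Lemma \ref{l:curve}.
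\end{quote}

\subsection{Quasiconformal and quasisymmetric mappings}

As in \cite{AFW}, the constant $K$ refers to the analytic definition.

\begin{definition}
A homeomorphism $f:\Om\to\Om'$ between domains in $\Hei$ is \emph{$K$-quasiconformal} if it is absolutely continuous on almost every integral line of each left-invariant horizontal vector field, and if at almost every point it is Pansu differentiable with $\|D_Hf\|^4\leq KJ_f$. Here $\|D_Hf\|$ is the operator norm of the horizontal differential, and
\[
J_f(p):=\limsup_{r\to0}\frac{|f(B(p,r))|}{|B(p,r)|}.
\]
\end{definition}

We use the definition through two inequalities. First, $J_f$ is the density of the absolutely continuous part of the measure $E\mapsto|f(E)|$. So $J_f\in L^1_{loc}(\Om)$, and
\begin{equation}\label{e:vol}
\int_BJ_f\dd m\leq|f(B)|\qquad\text{for all balls }B\subseteq\Om.
\end{equation}
Second, by Fubini's theorem, $f$ is Pansu differentiable almost everywhere on almost every line $\tau\mapsto p\cdot(\tau,0)$, $\tau\in\R$. It therefore maps the segments of almost every such line to horizontal curves of speed at most $\|D_Hf\|\leq(KJ_f)^{1/4}$. Thus, for each $\ell>0$,
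\begin{equation}\label{e:line}
d\bigl(f(p),f(p\cdot(\ell,0))\bigr)\leq K^{1/4}\int_0^\ell J_f(p\cdot(\tau,0))^{1/4}\dd\tau
\end{equation}
for almost every $p$ such that the segment of integration lies in $\Om$.

The two facts that we quote are the following.

\begin{thm}\label{t:qs}
Given $K\geq1$, there are $\kappa\geq2$ and a homeomorphism $\eta:[0,\infty)\to[0,\infty)$ such that, for every $K$-quasiconformal map $f:\Om\to\Om'$,
\begin{enumerate}
\item the inverse $f^{-1}$ is $K$-quasiconformal;
\item if $B$ is a ball with $\kappa B\subseteq\Om$, then
\[
\frac{d(f(p),f(u))}{d(f(p),f(q))}\leq\eta\left(\frac{d(p,u)}{d(p,q)}\right)\qquad\text{for all }p,q,u\in\overline B,\ p\neq q.
\]
\end{enumerate}
\end{thm}

Part (1) is \cite[Proposition 20]{KR}. Part (2) originates in \cite[Proposition 22]{KR} and \cite{HK}; for the quantitative form see \cite[Theorem 9.8]{HKST01} and \cite[Lemma 5.2]{SW}. The symbols $\kappa$ and $\eta$ keep this meaning below.

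If $B$ has radius $r$ and $\kappa B\subseteq\Om$, then any two points of $\overline B$ are at distance at most $2r$. So (2) and the triangle inequality give
\begin{equation}\label{e:diam}
\diam f(B)\leq2\eta(4)\,d(f(p),f(q))\qquad\text{whenever }p,q\in\overline B,\ d(p,q)\geq r/2.
\end{equation}

\section{Jacobians of quasiconformal mappings}\label{s:Jac}

This section contains the proof of Theorem \ref{t:log}. We first estimate mean values of $J_f$ on balls far from the boundary, and then describe how to move such balls.

\subsection{Mean values on interior balls}

\begin{lemma}\label{l:mean}
Let $f$ be $K$-quasiconformal on $\Om$, and let $B=B(x,r)$ satisfy $\kappa B\subseteq\Om$. Then, with $A:=16\,\eta(4)K^{1/4}$,
\[
\bigl((J_f)_B\bigr)^{1/4}\leq\frac{\diam f(B)}{r}\leq A\,\bigl(J_f^{1/4}\bigr)_B\leq A\,\bigl((J_f)_B\bigr)^{1/4}.
\]
In particular, $0<(J_f)_B<\infty$.
\end{lemma}

\begin{proof}
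The first inequality follows from \eqref{e:vol}, because $f(B)$ lies in a closed ball of radius $\diam f(B)$. The third is H\"older's inequality. For the second, note that $p\cdot(\tau,0)\in B$ if $p\in\frac12B$ and $0\leq\tau\leq r/2$. By \eqref{e:diam} and \eqref{e:line},
\[
\diam f(B)\leq2\eta(4)K^{1/4}\int_0^{r/2}J_f(p\cdot(\tau,0))^{1/4}\dd\tau\qquad\text{for almost every }p\in\tfrac12B.
\]
We integrate over $p\in\frac12B$. Since $m$ is right-invariant, the result is
\[
\frac{|B|}{16}\,\diam f(B)\leq\eta(4)K^{1/4}\,r\int_BJ_f^{1/4}\dd m.\qedhere
\]
\end{proof}

\subsection{Sliding a ball}

\begin{lemma}\label{l:curve}
For every $y\in B(0,1)$ there is a continuous map $\gamma:[0,\frac12]\to\Hei$ such that $\gamma(\frac12)=0$ and
\[
d(\gamma(\tau),y)\leq3\tau,\qquad B(\gamma(\tau),\tau)\subseteq B(0,1)\qquad\text{for }0<\tau\leq\tfrac12.
\]
\end{lemma}

\begin{proof}
If $d=d_s$, take a geodesic of constant speed from $y$ to $0$. It satisfies $d(\gamma(\tau),y)\leq2\tau$ and $d(\gamma(\tau),0)\leq1-2\tau$, which suffices.

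If $d=d_{\Hei}$, we dilate $y$ and then take a horizontal step in the direction in which $|\alpha|$ decreases fastest. Put
\[
\sigma:=\sqrt{1-4\tau^2},\qquad p=(z,t):=\delta_\sigma y,\qquad\rho:=\min\{\tau,|z|/2\},\qquad\gamma(\tau):=p\cdot(v,0),
\]
where $v\in\C$ is defined by $z\bar v=-\rho|z|\,\alpha(p)/|\alpha(p)|$ if $z\neq0$, and $v:=0$ if $z=0$. Since $|v|=\rho\leq|z|/2$, the map $\gamma$ is continuous and $\gamma(\frac12)=0$.

Write $y=(z_0,t_0)$. Then $p^{-1}\cdot y=((1-\sigma)z_0,(1-\sigma^2)t_0)$, and $(1-\sigma)^2\leq1-\sigma^2=4\tau^2$. Hence $d(p,y)\leq2\tau$, and so $d(\gamma(\tau),y)\leq3\tau$.

Next, $2\rho|z|\leq|z|^2\leq|\alpha(p)|$, so the choice of $v$ gives $|\alpha(p)+2z\bar v|=\|p\|^2-2\rho|z|$. If $\|q\|<\tau$, two applications of \eqref{e:alpha} show that
\begin{align*}
\|\gamma(\tau)\cdot q\|^2&<\|p\|^2-2\rho|z|+\rho^2+\tau^2+2(|z|+\rho)\tau\\
&=\|p\|^2+2|z|(\tau-\rho)+(\tau+\rho)^2.
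\end{align*}
Either $\rho=\tau$ or $|z|=2\rho$, so we may replace $|z|$ by $2\rho$ in the last line. It then equals $\|p\|^2+4\tau^2-3(\tau-\rho)^2\leq\sigma^2+4\tau^2=1$.
\end{proof}

\subsection{The estimate for $\log J_f$}\label{ss:levels}

\begin{proof}[Proof of Theorem \ref{t:log}]
After precomposing $f$ with a left translation and a dilation, we may assume that $D=B(0,1)$. Write $J:=J_f$, and call a ball $B$ \emph{admissible} if $\kappa B\subseteq D$. For $\lambda>0$ let
\[
E_\lambda:=\{y\in D:\ \lambda\text{ lies strictly between }J(y)\text{ and }J_{B_*}\}.
\]
To detect where $J$ is comparable to $\lambda$ we use the function
\[
\varphi(h):=\frac{\sqrt h}{1+h},\qquad\text{for which}\quad\varphi(0)=0\quad\text{and}\quad\int_0^\infty\varphi(h)\,\frac{\mathrm{d}h}{h}=\pi.
\]

\medskip
{\sc Step 1: one ball.} Let $B$ be admissible with $J_B=\lambda$, and put $h:=J/\lambda$. Lemma \ref{l:mean} and the Cauchy--Schwarz inequality give
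\[
A^{-2}\leq\bigl((h^{1/4})_B\bigr)^2\leq(\varphi(h))_B\,(1+h)_B=2\,(\varphi(h))_B.
\]
In other words,
\begin{equation}\label{e:ball}
|B|\leq2A^2\int_B\varphi(J/\lambda)\dd m.
\end{equation}

\medskip
{\sc Step 2: one level.} Fix $\lambda>0$, and let $y\in E_\lambda$ be a Lebesgue point of $J$. With $\gamma$ from Lemma \ref{l:curve}, consider the balls $B^\tau:=B(\gamma(\tau),\tau/\kappa)$ for $0<\tau\leq\frac12$. They are admissible, and
\[
B^{1/2}=B_*,\qquad y\in4\kappa B^\tau,\qquad B^\tau\subseteq B(y,4\tau).
\]
The function $\tau\mapsto J_{B^\tau}$ is continuous, because $J$ is locally integrable and spheres are null sets. As $\tau\to0$,
\[
|J_{B^\tau}-J(y)|\leq(4\kappa)^4\,\bigl(|J-J(y)|\bigr)_{B(y,4\tau)}\longrightarrow0.
\]
By the intermediate value theorem, $J_{B^\tau}=\lambda$ for some $\tau$.

Thus almost all of $E_\lambda$ is covered by balls $4\kappa B$ of radius at most $2$, where $B$ is admissible and $J_B=\lambda$. The $5r$-covering lemma selects disjoint balls $4\kappa B_i$ among them such that the balls $20\kappa B_i$ cover almost all of $E_\lambda$. The $B_i$ are disjoint subsets of $D$, so \eqref{e:ball} yields
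\begin{equation}\label{e:level}
|E_\lambda|\leq(20\kappa)^4\sum_i|B_i|\leq C\int_D\varphi(J/\lambda)\dd m,\qquad C:=2A^2(20\kappa)^4.
\end{equation}

\medskip
{\sc Step 3: all levels.} The interval between $J(y)$ and $J_{B_*}$ has measure $|\log(J(y)/J_{B_*})|$ with respect to $\mathrm{d}\lambda/\lambda$. This includes the case $J(y)=0$, where both quantities are infinite. By Tonelli's theorem and \eqref{e:level},
\[
\int_D\left|\log\frac{J}{J_{B_*}}\right|\dd m=\int_0^\infty|E_\lambda|\,\frac{\mathrm{d}\lambda}{\lambda}\leq C\int_D\int_0^\infty\varphi(J/\lambda)\,\frac{\mathrm{d}\lambda}{\lambda}\dd m\leq\pi C\,|D|.
\]
This proves the theorem with $M:=\pi C$.
\end{proof}

\section{The Koebe theorem}\label{s:Koebe}

It remains to compare the size of $f(B_*)$ with the distance to $\partial\Om'$.

\begin{lemma}\label{l:dist}
Let $f:\Om\to\Om'$ be $K$-quasiconformal, where $\Om\neq\Hei$. For $x\in\Om$ put
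\[
R:=d(x,\partial\Om),\qquad R':=d(f(x),\partial\Om'),\qquad B_*:=B\left(x,\tfrac{R}{2\kappa}\right),\qquad\Delta:=\diam f(B_*).
\]
Then, with $\theta:=\min\{1,\eta^{-1}(\frac1{2\kappa})\}$,
\[
\frac{\theta}{\kappa}\,R'\leq\Delta\leq2\eta(4)\,R'.
\]
In particular $R'<\infty$, that is, $\Om'\neq\Hei$.
\end{lemma}

\begin{proof}
Let $0<r'<R'/\kappa$ and $B':=B(f(x),r')$. The connected set $\overline{B(x,R)}$ contains $x\in f^{-1}(B')$ and a point outside $\Om$. It therefore contains a point $q$ of $\partial f^{-1}(B')=f^{-1}(\partial B')$. Pick any $u\in\partial B_*$. If $\Delta\leq r'$, then $f(u)\in\overline{B'}$, and Theorem \ref{t:qs} applied to $f^{-1}$ on $B'$ gives
\[
\frac1{2\kappa}\leq\frac{d(x,u)}{d(x,q)}\leq\eta\left(\frac{d(f(x),f(u))}{d(f(x),f(q))}\right)\leq\eta\left(\frac{\Delta}{r'}\right).
\]
So $\Delta\geq\theta r'$, and this is trivially true if $\Delta>r'$. Letting $r'\to R'/\kappa$ proves the lower bound and shows that $R'<\infty$.

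In the same way, the connected set $\overline{B(f(x),R')}$ contains $f(x)$ and a point outside $\Om'$, and hence a point $f(b)$ with $b\in\partial B_*$. The upper bound is \eqref{e:diam} for the points $x$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Koebe}]
We keep the notation of Lemma \ref{l:dist}, which already gives $\Om'\neq\Hei$. Theorem \ref{t:log} with $D=B(x)$ shows that $\log J_f$ is integrable on $B(x)$ and that
\[
\bigl|4\log a_f(x)-\log(J_f)_{B_*}\bigr|\leq M.
\]
Using this, then Lemma \ref{l:mean}, and finally Lemma \ref{l:dist}, we obtain
\[
a_f(x)\approx\bigl((J_f)_{B_*}\bigr)^{1/4}\approx\frac{\Delta}{R}\approx\frac{R'}{R},
\]
where each $\approx$ is a two-sided estimate with constants that depend only on $K$.
\end{proof}

\section{An application}\label{s:appl}

The BMO estimate on which the proof in \cite{AFW} is built now follows at once, for either distance.

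\begin{cor}[Adamowicz, F\"assler, Warhurst]
Let $f$ be $K$-quasiconformal on a domain $\Om\subseteq\Hei$, and let $u:=\log J_f$. Then $(|u-u_D|)_D\leq2M$ for every ball $D\subseteq\Om$. That is, $u\in\mathrm{BMO}(\Om)$ with seminorm at most $2M$.
\end{cor}

\begin{proof}
For every constant $c$ we have $(|u-u_D|)_D\leq2(|u-c|)_D$. Take $c=\log(J_f)_{B_*}$ and apply Theorem \ref{t:log}.
\end{proof}

\begin{remark}
The same argument proves the theorem of Astala and Gehring in $\R^n$. There Lemma \ref{l:mean} holds with the exponent $1/n$, and the curves in Lemma \ref{l:curve} are line segments. In Step 1 one takes $\varphi(h)=h^{4/n}(1+h)^{-3}$ and uses H\"older's inequality with exponents $4$ and $4/3$. This $\varphi$ is integrable against $\mathrm{d}h/h$ for every $n\geq2$.
\end{remark}

\end{document}
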